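# Diffusion without a 1/N logarithm in the generalized quantum Hall Liouvillian

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Liouvillian theory of lowest-Landau-level densities has a generalization to $N$ flavors. Its diffusion constant has been reported to acquire a logarithmically divergent correction at order $1/N$, attributed to conservation of "chop". We prove that this divergence is absent. In infinite volume, the $1/N$ self-energy is bounded by a constant times $\min(1,q^2)$, uniformly at small imaginary frequency, and the $1/N$ correction to the diffusion constant has a finite limit.

We also bound the remainder of the expansion. At finite $N$ the averaged density propagator approaches the heat kernel for $1\ll t\ll N^{1/2}$, and the mean squared displacement is linear for $1\ll t\ll N^{2/5}$. Finally, for every $N\ge2$, all geometric conservation laws are functions of the particle numbers and the chop.

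## I. Introduction

In simulations, a wave packet in a disordered Landau level spreads as $R^2\sim t^{1-1/2\nu}$, where $\nu$ is the localization length exponent. Sinova, Meden, and Girvin [1] observed that this law is encoded in a closed equation for the projected densities, generated by the Liouvillian. Their self-consistent Born approximation, solved numerically, gives ordinary diffusion.

Moore, Zee, and Sinova [2] made such an approximation the leading term of an expansion in the number $N$ of density flavors. From the maximally crossed diagrams they obtained

$$D(\omega)=D_0+\frac{a\log\omega}{N}+O(N^{-2}),\tag{1}$$

with numerical values $D_0=0.682$ and $a=0.18\pm0.02$. They exponentiated the logarithm to estimate $\nu$.

Moore [3] then exhibited a hierarchy of geometric conservation laws at $N=1$. He argued that only particle number and a quadratic invariant, the chop, survive for $N>1$, and he traced the logarithm to the chop. His simulations suggested that the $N>1$ theories are diffusive, possibly up to logarithms. Oganesyan, Chalker, and Sondhi [4] criticized the expansion on different grounds, showing that its leading term gives pathological two-particle Green functions. We know of no earlier proof or disproof of (1).

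This paper shows that $a=0$. Chop conservation does produce a soft ladder. However, chop spreads in momentum as well as in position, and so explores four dimensions. The crossed diagrams involve its return probability, which is integrable in time. The analytic argument of Ref. [2] explicitly assumed that the absence of a momentum cutoff does not soften the ladder pole to a logarithm. We prove that the singularity is at most logarithmic.

We also control the expansion at finite $N$, by adapting the polynomial method of Chen, Garza-Vargas, and van Handel [5]. Diffusion theorems for band matrices and the Anderson model, such as [6,7], do not apply here, because the Liouvillian acts in four dimensions while its disorder varies in only two. Our results cover times up to a power of $N$. The limit $t\to\infty$ at fixed $N$ remains open.

Section II defines the model and states the results. Section III bounds the remainder of the expansion and analyzes $N=\infty$. Section IV classifies the conservation laws and estimates the chop ladder. Section V completes the transport proofs and summarizes.

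## II. Review of the generalized Liouvillian

Set $\hbar=\ell=1$, and take a torus of side $L$ with an odd number $N_\phi\ge3$ of flux quanta. The $N_\phi^2$ magnetic translations obey $\tau_p\tau_q=e^{ip\wedge q/2}\tau_{p+q}$ and form a basis of the $N_\phi\times N_\phi$ matrices. The orthogonal generalization of Refs. [2,3] evolves $N$ Hermitian matrices by

$$\dot\rho^i=-i\sum_j[V^{ij},\rho^j],\qquad V^{ij}=\sum_pv^{ij}(p)e^{-p^2/4}\tau_p .\tag{2}$$

The potentials $v^{ij}(p)=v^{ji}(p)=v^{ij}(-p)^*$ are centered Gaussians with

$$\langle\langle v^{ij}(p)v^{kl}(p')\rangle\rangle=\frac{\pi}{NL^2}\,\delta_{p+p'}\,(\delta_{il}\delta_{jk}+\delta_{ik}\delta_{jl}).\tag{3}$$

Extend (2) linearly to complex matrices and start from $\rho^i(0)=\delta_{i1}\tau_q$. Let $\Pi_N(q,t)$ be the averaged coefficient of $\tau_q$ in $\rho^1(t)$, in the limit $L\to\infty$. Define

$$u(q,q')=\pi^{-1/2}\sin(q\wedge q'/2)\,e^{-|q-q'|^2/4},\qquad b(q)=\min(1,q^2).$$

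Since $q\wedge q'=q\wedge(q'-q)$,

$$u(q,q')^2\le b(q)\,b(q')\,g(q-q'),\qquad g(p)=(1+|p|)^2e^{-p^2/2}.\tag{4}$$

Wick's theorem gives $\Pi_N$ as the value at $x=1/N$ of

$$\Pi(x;q,t)=\sum_{n\ge0}\frac{t^{2n}}{(2n)!}\sum_\gamma F_\gamma(x)I_\gamma(q),\qquad I_\gamma(q)=\int\prod_{\rm pairs}d^2p\ \prod_{j=1}^{2n}u(q_{j-1},q_j).\tag{5}$$

Here $\gamma$ runs over pairings of $2n$ points, $q_0=q$, and paired steps $q_j-q_{j-1}$ are opposite. Each $I_\gamma$ is smooth and radial. For $n\ge1$,

$$|I_\gamma(q)|\le2^n\,b(q).\tag{6}$$

To see this, bound all the sines by 1, or bound the first and last by $|q||p|/2$. The Riemann sums at finite $L$ also obey exponential bounds, so the limit $L\to\infty$ can be taken term by term.

The flavor factor $F_\gamma$ is a mixed moment of independent GOE matrices. Draw each pair as a chord, untwisted or twisted according to whether the first or second term of (3) is used. Each of the $2^n$ assignments contributes $x^e$, where $e\le n$ is the Euler genus of the associated surface. This genus is the rank modulo 2 of the *overlap matrix* [8]. That matrix has a diagonal 1 for each twisted chord and off-diagonal 1's for each crossing.

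The mean squared displacement and the diffusion constant at frequency $\omega=i\eta$ are

$$R_N^2(t)=\lim_{q\to0}\frac{4[1-\Pi_N(q,t)]}{q^2},\qquad D_N(\eta)=\frac{\eta^2}{4}\int_0^\infty e^{-\eta t}R_N^2(t)\,dt .$$

The evolution (2) is unitary in the Hilbert–Schmidt norm. Hence $\Pi_N$ and $-q^{-2}\partial_t^2\Pi_N$ are positive-definite functions of $t$. In particular, $\Pi_N(q,\cdot)$ is the Fourier transform of an even probability measure. Letting $q\to0$ gives a finite even positive measure $\mu_N$ with

$$R_N^2(t)=4\int\frac{1-\cos\omega t}{\omega^2}\,d\mu_N,\qquad D_N(\eta)=\int\frac{\eta}{\eta^2+\omega^2}\,d\mu_N .\tag{7}$$

Write $\Pi_\infty,\Pi^{(1)}$ for the coefficients of $x^0,x^1$ in (5), and $m(q),m_1(q)$ for their Laplace transforms at $\eta$. The corresponding coefficients of $D_N$ are $D_\infty$ and $D^{(1)}$. The $1/N$ term of the self-energy is $\Sigma_1=-m_1/m^2$, and $D^{(1)}=\lim_{q\to0}\Sigma_1/q^2$. Positive constants $c,C$ are absolute unless stated otherwise.

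**Theorem 1.** *For $0<\eta\le1$, all $q$, and all $N\ge1$:*

*(a) $c\,b(q)\le1/m(q)-\eta\le C\,b(q)$, and $D_\infty(\eta)=D_0+O(\sqrt\eta)$ with $0<D_0<\infty$.*

*(b) $|\Sigma_1(q)|\le C\,b(q)$, and $D^{(1)}(\eta)$ has a finite limit $D_1$ as $\eta\to0$.*

*(c) $|D_N(\eta)-D_\infty(\eta)-D^{(1)}(\eta)/N|\le CN^{-2}\eta^{-5}$.*

**Theorem 2.** *Let $t,N\to\infty$. If $t/N^{1/2}\to0$, then $\Pi_N(k/\sqrt t,t)\to e^{-D_0k^2}$ for every $k$. If $t/N^{2/5}\to0$, then $R_N^2(t)/t\to4D_0$.*

A *geometric conservation law* is a continuous function of $(\rho^1,\dots,\rho^N)$ that does not involve the potential and is conserved by (2) for almost every potential.

**Theorem 3.** *For $N\ge2$, the generators of (2), acting on traceless densities, generate the full Lie algebra $\mathfrak{so}(N(N_\phi^2-1))$. Every geometric conservation law is a function of the particle numbers ${\rm Tr}\,\rho^i$ and the chop $N_\phi\sum_i{\rm Tr}(\rho^i)^2$.*

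## III. Analytic results at large N

### Remainder of the expansion

We first show that, for all $q$, $N$ and $t\ge0$,

$$|\Pi_N-\Pi_\infty|\le\frac{C(1+t)^2}{N},\qquad|\Pi^{(1)}|\le C(1+t)^2,\tag{8}$$

$$\Big|\Pi_N-\Pi_\infty-\frac{\Pi^{(1)}}N\Big|\le\frac{Cq^2(1+t)^6}{N^2},\qquad|\Pi^{(1)}|\le Cq^2(1+t)^4.\tag{9}$$

The strategy is that of Ref. [5], and it uses two known facts.

* *Duality* [9]. If a normalized mixed moment of independent GOE matrices equals $F(1/N)$, then the same moment of GSE matrices equals $F(-1/(2N))$.
* *Interpolation* [5, Section 3]. A real polynomial $Q$ of degree at most $d$ satisfies $\sup_{[0,c/d]}|Q|\le C\sup_{M\ge d}|Q(1/M)|$, where $M$ runs over integers.

At finite $L$, the generator of (2) is $\sum_\alpha G_\alpha\otimes A_\alpha$, with independent GOE matrices $G_\alpha$ and fixed anti-Hermitian $A_\alpha$. It stays anti-Hermitian if the $G_\alpha$ are replaced by GSE matrices. So at all the points $x=1/M$ and $x=-1/(2M)$, we have $|\Pi|\le1$ and

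$$|\partial_t^2\Pi(x;q,t)|\le|\partial_t^2\Pi(x;q,0)|=(1+x)(1-e^{-q^2/2})\le q^2 .$$

Let $f(x)$ be either $\Pi$ or $q^{-2}\partial_t^2\Pi$, so that $|f|\le1$ at these points. Write $f=\sum_nt^{2n}f_n(x)/(2n)!$, where $\deg f_n\le n+1$.

The sum $\sum_\gamma F_\gamma(1/n)$ is the $2n$-th moment of an $n\times n$ GOE matrix. By Gaussian concentration of the matrix norm, it is at most $C^n$. The coefficients of $F_\gamma$ are nonnegative, so (6) gives a constant $B\ge1$ with

$$|f_n(x)|\le B^{2n}(n/d)^n\qquad\text{for complex }|x|\le1/d,\quad n\ge d .$$

Choose $d=\lceil eB(1+t)\rceil$. On this disc, the terms with $n\ge d$ sum to an analytic function bounded by

$$\sum_{n\ge d}\Big(\frac{e^2B^2t^2}{4nd}\Big)^n\le1 .$$

The remaining terms form a polynomial $Q$ of degree at most $d$. It satisfies $|Q|\le2$ at $1/M$ and $-1/(2M)$ for $M\ge d$. Interpolating on each side of zero gives $|Q|\le C$ on $[-c/d,c/d]$.

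Apply Bernstein's inequality to $Q$ and Cauchy's estimate to the tail. On the middle half of that interval, $|f'|\le Cd^2$ and $|f''|\le Cd^4$. Therefore

$$|f(1/N)-f(0)|\le Cd^2/N,\qquad|f(1/N)-f(0)-f'(0)/N|\le Cd^4/N^2 .$$

If $1/N$ lies outside the middle half, then $N\le Cd$. The same bounds then follow from $|f(1/N)|,|f(0)|\le1$ and $|f'(0)|\le Cd^2$.

The first choice of $f$ proves (8). The second, integrated twice in time, proves (9). Laplace transformation of (9) proves Theorem 1(c).

### The noncrossing theory

Genus zero diagrams have only untwisted, noncrossing chords. Their sum satisfies the equation of Ref. [2],

$$\frac1{m}=\eta+Sm,\qquad(Sy)(q)=\int u(q,q')^2\,y(q')\,d^2q' .\tag{10}$$

The diagrammatic series converges for large $\eta$, and (10) extends analytically to ${\rm Re}\,\eta>0$. For real $\eta$, the function $m$ is radial and $0<m\le1/\eta$.

On radial functions $S$ has a useful factorization. We have

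$$\int_0^{2\pi}e^{s\cos\theta}\sin^2(\tfrac s2\sin\theta)\,d\theta=\pi\sum_{n\ge1}\frac{(s/2)^{2n}}{n!^2}.$$

With $z=q^2/2$ and $P_n(z)=e^{-z}z^n/n!$, it follows that

$$(Sy)(z)=\sum_{n\ge1}P_n(z)\int_0^\infty P_n(z')\,y(z')\,dz' .\tag{11}$$

Thus $S$ is positive semidefinite on radial functions. Equation (10) becomes

$$\frac1m=\eta+\sum_{n\ge1}c_nP_n,\qquad c_n=\int_0^\infty P_nm\,dz,\qquad D_\infty=\frac{c_1}2 .\tag{12}$$

Let $\eta\le1$ and $c_*=\sup_nc_n\le1/\eta$. From (12), $m\ge1/(1+c_*)$, so every $c_n\ge1/(1+c_*)$. Inserting this in (12) and using $(1-e^{-z})^{-1}\le1+1/z$ gives

$$P_nm\le(1+c_*)(P_n+P_{n-1}).\tag{13}$$

For $|j|<n$, put $\theta_j=n!^2/[(n+j)!(n-j)!]$. Then $P_{n+j}P_{n-j}=\theta_jP_n^2$, and Cauchy–Schwarz gives $c_{n+j}c_{n-j}\ge\theta_jc_n^2$. Pair the terms $n\pm j$ in (12) and use the arithmetic–geometric mean inequality:

$$\frac1m\ge c_nP_n\sum_{|j|<n}\theta_j=c_nP_n\,\frac{4^n-2}{\binom{2n}{n}}\ge\tfrac12\sqrt{\pi n}\;c_nP_n .\tag{14}$$

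The probability density $P_n$ has variance $n+1$, so Cauchy–Schwarz gives $\int\sqrt{P_n}\,dz\le C(n+1)^{1/4}$. Integrating the geometric mean of the bounds (13) and (14) on $P_nm$ yields

$$c_n\le C(1+c_*)^{1/2}c_n^{-1/2}.$$

Hence $c_*^3\le C(1+c_*)$, and $c\le c_n\le C$ for all $n$. Since $\sum_{n\ge1}P_n=1-e^{-z}$, this proves the first claim of Theorem 1(a):

$$c\,b\le Sm\le C\,b .\tag{15}$$

Next we need a stability estimate, which uses Combes–Thomas weights [10]. Let $y$ and $\phi$ be bounded real radial functions, with $\phi>0$ and $\phi\ge cb^2$. Set $w_\lambda(q)=\exp(-\epsilon\big||q|-\lambda\big|)$. For a small fixed $\epsilon\le1/2$ and all $\lambda\ge0$,

$$\phi y+Sy=F\quad\Longrightarrow\quad\int w_\lambda^2\,\phi\,y^2\le4\int w_\lambda^2\,\frac{F^2}{\phi}.\tag{16}$$

To prove this, write $w=w_\lambda$ and symmetrize in $q,q'$. By (4), $\langle w^2y,Sy\rangle$ differs from $\langle wy,Swy\rangle\ge0$ by at most

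$$\int g(p)(\cosh\epsilon|p|-1)\,d^2p\ \int b^2w^2y^2\le\tfrac12\int\phi\,w^2y^2 .$$

So $\frac12\int\phi w^2y^2\le\int w^2yF$, and Cauchy–Schwarz gives (16).

Now let $\tilde m$ be the solution at $\tilde\eta\in[\eta/2,\eta]$. Then $y=\tilde m-m$ satisfies the equation in (16) with $\phi=1/(m\tilde m)$ and $F=\eta-\tilde\eta$. By (15),

$$\int w_0^2\,b^2(\tilde m-m)^2\le C\eta^2\int\frac{w_0^2}{(\eta+b)^2}\le C\eta .$$

Summing over dyadic values of $\eta$ shows that $w_0bm$ converges in $L^2$ at rate $\sqrt\eta$. Each $c_n$ is a bounded linear functional of $w_0bm$, so it converges at the same rate. This completes Theorem 1(a). By (12), $m(q)$ also converges for every $q\ne0$.

## IV. Conservation laws and the chop ladder

### Classification

At $N=1$, the polygon sums of Ref. [3] are $N_\phi^j\,{\rm Tr}\rho^{j+1}$. These Casimir invariants also appear in sine-bracket hydrodynamics [11]. We now prove Theorem 3, which shows that nothing replaces the higher ones when $N\ge2$.

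The distribution (3) has full support on symmetric arrays of Hermitian matrices $V^{ij}$. By continuity, a geometric conservation law is conserved for every such array. The traces of the $\rho^i$ decouple. On the traceless parts, let $\mathfrak g$ be the Lie algebra generated by all $T\otimes A$, with $T$ real symmetric and $A\in{\rm ad}\,\mathfrak{su}(N_\phi)$. It is invariant under conjugation by $O(N)\times SU(N_\phi)$.

Write $\mathfrak s=\mathfrak{so}(N_\phi^2-1)$, and define

$$\mathfrak a=\{A\in\mathfrak s:\ T\otimes A\in\mathfrak g\ \text{for all traceless symmetric }T\}.$$

This is an $SU(N_\phi)$-submodule containing the adjoint representation. For Pauli matrices acting on two flavors,

$$[[\sigma_1\otimes A,\sigma_3\otimes A],\sigma_1\otimes A]=-4\,\sigma_3\otimes A^3 .$$

The $O(N)$ conjugates of $\sigma_3$ span the traceless symmetric matrices. So $\mathfrak a$ is closed under cubes.

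Take $H={\rm diag}(1,0,-1,0,\dots)$. The map $({\rm ad}H)^3$ multiplies the matrix units $E_{12}$, $E_{23}$ and $E_{13}=E_{12}E_{23}$ by $1$, $1$ and $8$. It violates the Leibniz rule, so $\mathfrak a$ is strictly larger than the adjoint.

The complement of the adjoint in $\mathfrak s$ is irreducible over the reals. This classical fact follows from

$$\Lambda^2(U\otimes U^*)=({\rm Sym}^2U\otimes\Lambda^2U^*)\oplus(\Lambda^2U\otimes{\rm Sym}^2U^*),\qquad U=\mathbb C^{N_\phi}.$$

By Pieri's rule, the two summands are ${\rm ad}\oplus X$ and ${\rm ad}\oplus\bar X$, with $X$ irreducible and not self-dual. The left side is $\mathfrak s_{\mathbb C}\oplus{\rm ad}$, so $\mathfrak s_{\mathbb C}={\rm ad}\oplus X\oplus\bar X$. Hence $\mathfrak a=\mathfrak s$.

The commutators $[\sigma_3\otimes A,\sigma_3\otimes A']=\sigma_3^2\otimes[A,A']$ now supply a symmetric flavor matrix of nonzero trace. Thus $\mathfrak g$ contains every product of a symmetric flavor matrix with an antisymmetric matrix.

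Next, $[T\otimes A,T'\otimes A]=[T,T']\otimes A^2$. The commutators $[T,T']$ span the antisymmetric matrices. The squares $A^2$ span the symmetric matrices, since they include minus every rank-two projection. The two kinds of product together span $\mathfrak{so}(N(N_\phi^2-1))$.

The corresponding rotation group is transitive on spheres. An invariant therefore depends only on the traces and the total Hilbert–Schmidt norm, which proves Theorem 3.

### The diagrams of order 1/N

A symmetric matrix of rank one modulo 2 has the form $vv^T$. So in a diagram of Euler genus one, the twisted chords all cross each other and the untwisted chords cross nothing. This recovers the classification used in Ref. [2].

Exactly one irreducible block of such a diagram contains twisted chords. That block is either enclosed by an untwisted chord, or is a maximally crossed diagram with propagators $m$. Let $Y$ be the sum of the latter diagrams, including the one with a single twisted chord. Then

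$$m^{-2}m_1+Sm_1=Y .\tag{17}$$

With $j$ twisted chords, the successive momenta are $q=q_0,q_1,\dots,q_j,\,k-q_1,\dots,k-q_j$, where $k=q_0+q_j$. Symmetrize the kernel, as is usual for equations of the type (10) [12]:

$$\tilde u(q,q')=\sqrt{m(q)}\,u(q,q')\sqrt{m(q')},\qquad K_k(q,q')=\tilde u(q,q')\,\tilde u(q-k,q'-k).$$

The kernel $K_k$ is symmetric, and

$$m(q)Y(q)=\int d^2k\ \sum_{j\ge1}K_k^{\,j}(q,k-q).\tag{18}$$

Powers denote iterated kernels, and $|K_k|$ will denote the pointwise absolute value. Equation (10) says that $\int\tilde u(q,q')^2d^2q'=1-\eta m(q)$. The *loss* $\kappa(q)=1-\int|K_k(q,q')|\,d^2q'$ is therefore

$$\kappa(q)=\frac\eta2\,[m(q)+m(q-k)]+\frac12\int\big(|\tilde u(q,q+p)|-|\tilde u(q-k,q-k+p)|\big)^2d^2p .\tag{19}$$

The derivation of (17) is valid for large $\eta$, because the number of diagrams of genus at most one grows exponentially. To extend it, fix $\eta_0>0$ and let constants in this paragraph depend on $\eta_0$. There $m$ is bounded below, so the row integrals of $|K_k|$ are at most some $\theta<1$. This persists in a complex neighborhood, since $|\partial_\eta m|\le({\rm Re}\,\eta)^{-2}$. The $j$-th term of (18) is then bounded by both $C\theta^j$ and $C^je^{-|k-2q|}$. A weighted geometric mean of these bounds is summable and integrable, so $Y$ is analytic near $\eta_0$. By (8), $m_1$ is analytic and bounded in $q$. Hence (17) holds for all $\eta>0$.

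At $k=0$ we have $\kappa=\eta m$, and so

$$\sum_{j\ge0}K_0^{\,j}\,m=1/\eta .\tag{20}$$

This is the large-$N$ form of the chop sum rule of Ref. [3]. It gives a pole after integration over the final momentum. In (18), the final momentum is fixed.

### The ladder at fixed momenta

Let $\eta\le1$, $\delta=\min(1,|k|)$, and

$$\mathcal Q(f)=\langle f,(1-|K_k|)f\rangle=\frac12\iint|K_k(q,q')|\,|f(q)-f(q')|^2+\int\kappa|f|^2 .$$

The central estimate is

$$\mathcal Q(f)\ge c\int\big[\min(1,r^2)+\delta^3+\eta\big]\,|\hat f(r)|^2\,d^2r ,\tag{21}$$

uniformly in $k$ and $\eta$. Here $r$ is Fourier conjugate to $q$. The $r^2$ term expresses the spreading of chop in momentum. The $\eta$ term is immediate, because $m\ge c$ gives $\kappa\ge c\eta$. We obtain the others in three steps.

*Step 1: loss.* Let $\Omega$ be the union of the discs of radius 6 about $0$, $k/2$ and $k$. We show that $\kappa\ge c\delta^3$ outside $\Omega$.

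Write the two sines in (19) as $\sin(\xi\cdot p)$ and $\sin(\zeta\cdot p)$. Here $\xi,\zeta$ are $q/2$ and $(q-k)/2$ rotated by a right angle, ordered so that $|\xi|\ge|\zeta|\ge3$. Take the first axis along $\xi$. The nearest point of $\mathbb Z\xi$ to $\zeta$ is one of $0,\pm\xi$, so ${\rm dist}(\zeta,\mathbb Z\xi)\ge\delta/2$.

Consider thin rectangles around the zero lines of the first sine:

$$p=\Big(\frac{\pi j+\vartheta}{|\xi|},\ p_2\Big),\qquad|j|\le J=\lceil|\xi|\rceil,\quad|p_2|\le1,\quad|\vartheta|\le\epsilon_1\delta ,$$

where $\epsilon_1\le1$ is a small constant. They lie in $|p|<5$ and have total area at least $8\epsilon_1\delta$. On them, $|\sin(\xi\cdot p)|\le\epsilon_1\delta$.

At $\vartheta=0$, the average of $\sin^2(\zeta\cdot p)$ over $j$ and $p_2$ is

$$\frac12\Big[1-\mathcal D_J\Big(\frac{2\pi\zeta_1}{|\xi|}\Big)\frac{\sin2\zeta_2}{2\zeta_2}\Big]\ge c\delta^2,\qquad\mathcal D_J(\varphi)=\frac1{2J+1}\sum_{|j|\le J}\cos j\varphi .$$

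Here we used the elementary bounds

$$|\mathcal D_J(\varphi)|\le1-c\min\{1,J\,{\rm dist}(\varphi,2\pi\mathbb Z)\}^2,\qquad\Big|\frac{\sin s}{s}\Big|\le1-c\min(1,s^2).$$

Varying $\vartheta$ changes $\sin(\zeta\cdot p)$ by at most $\epsilon_1\delta$.

All four momenta in (19) have modulus at least 1, so their propagators lie between two constants. For small $\epsilon_1$, the difference in (19) therefore has root mean square at least $c\delta$ on the rectangles. Multiplying its mean square by their area gives $\kappa\ge c\delta^3$.

*Step 2: spreading.* We show that

$$\mathcal E(f):=\iint_{|q-q'|\le11}|f(q)-f(q')|^2\le C\mathcal Q(f).\tag{22}$$

Call $q$ *soft* if $\min(|q|,|q-k|)<\sqrt\eta$. The soft set has area at most $2\pi\eta$, and $\kappa\ge c$ on it by (15) and (19). Pairs with a soft member thus contribute at most

$$C\int_{\rm soft}|f|^2+C\eta\|f\|^2\le C\int\kappa|f|^2 .$$

If $q$ is not soft and $|p|\le12$, then (15) gives

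$$|K_k(q,q+p)|\ge c\,\frac{|\sin(q\wedge p/2)|}{\sqrt{b(q)}}\ \frac{|\sin((q-k)\wedge p/2)|}{\sqrt{b(q-k)}} .$$

Within this disc, each ratio is below $\epsilon_2$ only on strips of total area at most $C\epsilon_2$, uniformly in $q$ and $k$. Hence $|K_k(q,q+p)|\ge c$ outside a set of area at most 1.

Let $q,q'$ be non-soft points at distance at most 11. The unit disc about $q$ contains a set of area at least $\pi-2$ on which both $|K_k(q,\cdot)|$ and $|K_k(q',\cdot)|$ are at least $c$. Averaging the triangle inequality over that set gives

$$|f(q)-f(q')|^2\le C[e(q)+e(q')],\qquad e(q)=\int|K_k(q,q'')|\,|f(q)-f(q'')|^2d^2q'' .$$

Integration proves (22).

*Step 3: combination.* The area of $\Omega$ is at most $108\pi$. Every disc of radius 11 therefore has area at least $13\pi$ outside $\Omega$. Comparing $f(q)$ with its values there gives

$$\|f\|^2\le C\mathcal E(f)+C\int_{\Omega^c}|f|^2 .$$

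By Steps 1 and 2, $\delta^3\|f\|^2\le C\mathcal Q(f)$. Plancherel's theorem gives $\mathcal E(f)\ge c\int\min(1,r^2)|\hat f|^2$. This proves (21).

To apply (21), put $\beta=\sqrt{mb}\le C$. By (4),

$$|K_k(q,q')|\le\beta(q)\beta(q-k)\,\beta(q')\beta(q'-k)\,g(q-q').\tag{23}$$

The row $\psi_q=|K_k|(q,\cdot)$ thus has $L^1$ and $L^2$ norms at most $C\beta(q)\beta(q-k)$. Moreover,

$$\sum_{j\ge2}|K_k|^j(q,q')=\langle\psi_q,(1-|K_k|)^{-1}\psi_{q'}\rangle .$$

Use Cauchy–Schwarz for the positive operator $(1-|K_k|)^{-1}$, and invert the operator inequality (21). The region $|r|\le1$ is controlled by the $L^1$ norms, and its complement by the $L^2$ norms. The result is

$$\sum_{j\ge1}|K_k|^j(q,q')\le C\beta(q)\beta(q'-k)\,\log\Big(2+\frac1{\eta+k^2}\Big).\tag{24}$$

The derivation of (1) used a pole of the form $1/(\eta+k^2)$ in place of this logarithm.

A nonnegative symmetric kernel has norm equal to the top of its spectrum, so (21) also gives $\||K_k|\|\le1-c\delta^3$. Combining this with (23),

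$$|K_k|^j(q,q')\le C\beta(q)\beta(q'-k)\,\min\{(1-c\delta^3)^j,\ C^je^{-|q-q'|}\}.\tag{25}$$

## V. Diffusion at finite N

### The 1/N coefficient

Set $q'=k-q$, so that $\beta(q'-k)=\beta(q)$. For $|k|\le1$, the bound (24) is integrable over $k$, uniformly in $\eta$. For $|k|\ge1$, a weighted geometric mean of the bounds in (25) gives $C\beta(q)^2\theta^je^{-c|k-2q|}$, with an absolute $\theta<1$. Equation (18) now yields

$$|Y(q)|\le C\,b(q),\qquad|m(q)Y(q)|\le C .\tag{26}$$

It remains to include the enclosing untwisted chords. The function $h=m_1/m$ is radial and, at each fixed $\eta$, bounded. By (17),

$$h+K_0h=mY .\tag{27}$$

Apply (16) to (17), with $\phi=m^{-2}$. This gives

$$\int w_\lambda^2h^2\le4\int w_\lambda^2(mY)^2\le C(1+\lambda).$$

By (23), $|K_0h(q)|^2\le C\int g(q-q')h(q')^2d^2q'$. Average this over the circle $|q|=\lambda$. The average of $g(q-q')$ is at most $Cw_\lambda(q')^2/(1+\lambda)$, so $|K_0h|\le C$. Then (27) gives $|h|\le C$, uniformly in $q$ and $\eta$. Therefore

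$$|\Sigma_1|=|S(mh)-Y|\le C\,Sm+|Y|\le C\,b .$$

For the existence of the limit, write

$$D^{(1)}(\eta)=\frac12\int_0^\infty P_1mh\,dz-\lim_{q\to0}\frac{Y(q)}{q^2}.\tag{28}$$

Consider a fixed $j$ and $k\ne0$ in (18), divided by $m(q)q^2$. The two vertices adjacent to the external momentum absorb the factor $q^{-2}$. The integrand converges as $q\to0$ along a ray. The result converges almost everywhere as $\eta\to0$, because $m$ does.

Both limits are dominated. We use (23) for the internal integrals, (25) for the sum over $j$, and the bounds leading to (26) for the integral over $k$. So the last term of (28) converges. The same argument shows that $mY$ converges for every $q\ne0$.

Subtracting (27) at two frequencies gives

$$(1+K_0)(h-\tilde h)=mY-\tilde m\tilde Y-(K_0-\tilde K_0)\tilde h .$$

The right side is uniformly bounded and tends to zero for $q\ne0$ as both frequencies vanish. By (16), $w_0h$ is Cauchy in $L^2$. The first term of (28) therefore converges as well, which proves Theorem 1(b).

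The disagreement with (1) can be seen at finite $N$. At $\eta=N^{-1/6}$, Theorem 1 gives

$$N\,[D_N(\eta)-D_\infty(\eta)]\to D_1 ,$$

whereas (1) would give $-(a/6)\log N$.

### Real time

We use a standard continuity property of even positive measures. Suppose that

$$\int\frac{s}{s^2+\omega^2}\,d\nu_j\to\int\frac{s}{s^2+\omega^2}\,d\nu<\infty\qquad\text{for every }s>0 .$$

Then $\nu_j/(1+\omega^2)$ converges weakly to $\nu/(1+\omega^2)$. Indeed, $s=1$ gives convergence of the total masses. Partial fractions give convergence of the Stieltjes transforms in $\omega^2$, which identify every limit point.

For $k\ne0$, equation (12) and the bounds on $c_n$ give

$$t^{-1}m(k/\sqrt t)\Big|_{\eta=s/t}\longrightarrow\frac1{s+D_0k^2}.$$

So the spectral probability measure of $\Pi_\infty(k/\sqrt t,\cdot)$, with frequencies multiplied by $t$, converges to the Cauchy law of width $D_0k^2$. Integrating $\cos\omega$ gives $\Pi_\infty(k/\sqrt t,t)\to e^{-D_0k^2}$. By (8), $\Pi_N$ has the same limit when $t^2/N\to0$. The case $k=0$ is particle conservation.

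If $t^5/N^2\to0$, Theorem 1 gives $D_N(s/t)\to D_0$ for each $s>0$. By (7), the measures $\nu(E)=t\,\mu_N(E/t)$ then converge in the above sense to $(D_0/\pi)\,d\omega$. The function $(1+\omega^2)(1-\cos\omega)/\omega^2$ is bounded and continuous, so

$$\frac{R_N^2(t)}t\to\frac{4D_0}\pi\int_{-\infty}^\infty\frac{1-\cos\omega}{\omega^2}\,d\omega=4D_0 .$$

This proves Theorem 2.

To summarize, the particle numbers and the chop generate all geometric conservation laws once there are two or more flavors. The chop does not produce a logarithm at order $1/N$, so the estimate of $\nu$ based on (1) has no support at that order. At large finite $N$, the diffusion suggested in Ref. [3] holds up to times that grow as a power of $N$. We have not shown that higher coefficients of the expansion stay finite as $\eta\to0$, nor that diffusion persists for all times at fixed $N$.
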